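\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sm}{\setminus}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title{A Short Proof of the Rigidity Theorem for Symmetric Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cruickshank, Jackson and Tanigawa which determines when the graph of a $\Z_2$-irreducible $k$-cycle, $k\geq2$, has an infinitesimally rigid realisation in $\R^{k+1}$ with a prescribed symmetry of order two, other than a half-turn of $\R^3$. The theorem covers all pseudomanifolds with a free involution and extends Stanley's lower bound theorem to them. Our proof is a single induction which shows that every simplicial circuit in a generic symmetric framework moves as a rigid body, whether or not the circuit is itself symmetric. It assumes only elementary facts about infinitesimal isometries and complete graphs.

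\medskip\noindent{\bf Keywords:} infinitesimal rigidity, simplicial circuit, free involution, vertex splitting, lower bound theorem
\end{abstract}

\section{Introduction}

For a pure $k$-dimensional simplicial complex $\cS$, put
\[
g_2(\cS)=|E(\cS)|-(k+1)|V(\cS)|+\binom{k+2}{2}.
\]
Barnette's lower bound theorem \cite{Bar} says that $g_2$ is nonnegative for the boundary of a simplicial polytope. Kalai \cite{Kal} observed that this follows from the generic rigidity of its graph in $\R^{k+1}$. Fogelsanger \cite{Fog} proved that, for $k\geq2$, the graph of every minimal $k$-cycle is generically rigid. Minimal cycles with coefficients in $\Z_2$ are called simplicial circuits, and they include the pseudomanifolds.

Symmetry forces more edges. Stanley \cite{Sta} proved that
\begin{equation}\label{eq:stanley}
g_2(\cS)\geq\binom{k+1}{2}-(k+1)
\end{equation}
when $\cS$ bounds a centrally symmetric simplicial polytope. Sanyal, Werner and Ziegler \cite{SWZ} and Klee, Nevo, Novik and Zheng \cite{KNNZ} studied this bound by means of symmetric frameworks, and the latter authors conjectured that both the bound and the underlying rigidity statement hold beyond polytopes. Cruickshank, Jackson and Tanigawa \cite{CJT} confirmed this. They showed that the graph of a simplicial $k$-circuit with a free involution has an infinitesimally rigid $\Gamma$-symmetric realisation in $\R^{k+1}$ for every point group $\Gamma$ of order two, with the exception of the half-turn group in $\R^3$. Their main theorem \cite[Theorem 5.8]{CJT} goes further and characterises the $\Z_2$-irreducible $k$-cycles which have such a realisation.\footnote{Results in \cite{CJT} are numbered here as in the arXiv version of April 2023.} We reprove it in full as Theorem~\ref{thm:main} below.

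The proof in \cite{CJT}, which is the only one we know of, decomposes a symmetric cycle into symmetric pieces. Some pieces consist of two circuits $\cT$ and $\cT^*$ which are interchanged by the involution and share so few vertices that their union is flexible. These are handled by a study of small separators and by a second induction, for frameworks with only partial symmetry.

Our approach is to keep the graph symmetric but to ask for no symmetry of the circuit. We show in Theorem~\ref{thm:body} that each infinitesimal motion of a generic symmetric framework is trivial on every simplicial circuit formed by cliques of its graph. This amounts to saying that the graph of $\cT\cup\cT^*$ has no more motions than two rigid bodies pinned together at their common vertices. Vertex splitting does not increase the dimension of the space of motions, so one induction now treats the flexible and the rigid unions together. Two further arguments shorten the proof. A linearity argument glues all the pieces of a decomposition at once, and the parallelogram law settles the base case, the crosspolytope, in all dimensions.

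The basic operations are not new. We take vertex splitting from Whiteley \cite{Whi} and the decomposition of a circuit at an edge from Fogelsanger \cite{Fog}; see also \cite{CJTglobal,Oba}. The plan of contracting an edge together with its image, and of turning to crosspolytopes when no edge can be contracted, is from \cite{CJT}. We prove everything we need about these operations.

Section~\ref{sec:rigidity} contains the lemmas on frameworks and Section~\ref{sec:complexes} those on circuits. The induction is carried out in Section~\ref{sec:circuits}. We deduce the main theorem in Section~\ref{sec:main} and inequality (\ref{eq:stanley}) in Section~\ref{sec:lbt}, and compare the two proofs in Section~\ref{sec:closing}.

\section{Preliminaries on Symmetric Frameworks}\label{sec:rigidity}

We fix an integer $k\geq2$ and put $d=k+1$ and $D=\binom{d+1}{2}$. Graphs are finite and simple, and a {\em $d$-clique} is a set of $d$ pairwise adjacent vertices.

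\subsection{Infinitesimal rigidity}

A {\em framework} $(G,p)$ consists of a graph $G$ and a {\em realisation} $p:V(G)\to\R^d$. Its {\em infinitesimal motions}, which we call {\em motions} for short, are the solutions $\dot p:V(G)\to\R^d$ of
\begin{equation}\label{eq:motion}
(p(u)-p(v))\cdot(\dot p(u)-\dot p(v))=0\qquad(uv\in E(G)).
\end{equation}
An {\em infinitesimal isometry} of $\R^d$ is a map $\tau(z)=Sz+b$ with $S$ skew-symmetric. These maps form a space of dimension $D$. A map $\dot p$ is {\em trivial on} $W\subseteq V(G)$ if it agrees on $W$ with $\tau\circ p$ for some such $\tau$. The framework is {\em infinitesimally rigid} if all its motions are trivial on $V(G)$. We use two standard facts from linear algebra.
\begin{enumerate}
\item[(R1)] The infinitesimal isometries which vanish on a set of affine dimension $a$ form a space of dimension $\binom{d-a}{2}$. (The empty set has $a=-1$.)
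\item[(R2)] A framework on a complete graph is infinitesimally rigid if its points are affinely independent or affinely span $\R^d$.
\end{enumerate}

\subsection{Symmetric realisations}

A {\em $\Z_2$-symmetric graph} is a graph $G$ with an automorphism $v\mapsto v^*$ of order two such that $v$ and $v^*$ are always distinct and non-adjacent. We extend $*$ to sets of vertices and to families of sets.

Let $\Gamma$ be a subgroup of $O(d)$ of order two. In suitable orthonormal coordinates it is the group $\Gamma_{t,d}$ whose generator $\gamma$ fixes $e_1,\dots,e_t$ and negates $e_{t+1},\dots,e_d$, for some $0\leq t\leq k$. The half-turn group of $\R^3$ is the case $(k,t)=(2,1)$. We fix $\Gamma=\Gamma_{t,d}$ and put
\[
c=\max\{2(k-t),\,k+1,\,2t\}.
\]
Note that $c\leq2k$.

A realisation $p$ of a $\Z_2$-symmetric graph $G$ is {\em $\Gamma$-symmetric} if $p(v^*)=\gamma p(v)$ for all $v$. The graph is {\em $\Gamma$-rigid} if $(G,p)$ is infinitesimally rigid for some such $p$. By a {\em generic} realisation we always mean a $\Gamma$-symmetric one in which the coordinates of a set of representatives of the pairs $\{v,v^*\}$ are algebraically independent over $\mathbb Q$. Let $m(G)$ be the least dimension of the space of motions of a $\Gamma$-symmetric realisation of $G$. It is attained by every generic realisation, since these maximise the rank of (\ref{eq:motion}).

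Suppose $p$ is generic. A clique contains no pair $\{v,v^*\}$, so its points are in general position. Hence every motion is trivial on every clique by (R2), and an infinitesimal isometry is determined by its values on a $d$-clique by (R1). In particular, if $G$ has a $d$-clique, then the trivial motions of $(G,p)$ form a space of dimension $D$, and $G$ is $\Gamma$-rigid if and only if $(G,p)$ is infinitesimally rigid.

Our first lemma counts the motions of two bodies pinned together. Part (a) is essentially \cite[Lemma 2.4]{CJT}.

\begin{lemma}\label{lem:bodies}
Let $p$ be a generic realisation of a $\Z_2$-symmetric graph $G$.
\begin{enumerate}[(a)]
\item For $X=X^*\subseteq V(G)$, the dimension of the space of infinitesimal isometries which vanish on $p(X)$ is a non-increasing function $\delta(|X|)$ of $|X|$ alone. It is zero if and only if $|X|\geq c$.
\item Suppose that $V(G)=W\cup W^*$ and $W$ contains a $d$-clique. Then the maps $V(G)\to\R^d$ which are trivial on each of $W$ and $W^*$ form a space of dimension $D+\delta(|W\cap W^*|)$.
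\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|X|=2n$. For each pair in $X$, replace the vectors $(1,p(v))$ and $(1,p(v^*))$ of $\R^{t+1}\oplus\R^{d-t}$ by their sum and difference. The $n$ sums lie in the first summand, the $n$ differences lie in the second, and both families are in linear general position there. So $p(X)$ has affine dimension $r-1$, where
\[
r=\min\{n,t+1\}+\min\{n,d-t\}=\min\{n+t+1,\ 2n,\ n+d-t,\ d+1\}.
\]
By (R1), $\delta(2n)=\binom{d+1-r}{2}$. This is non-increasing in $n$, and vanishes exactly when $r\geq d$, that is, when $2n\geq c$.

(b) As $W$ and $W^*$ contain $d$-cliques, the maps in question correspond bijectively to the pairs $(\tau_1,\tau_2)$ of infinitesimal isometries for which $\tau_1-\tau_2$ vanishes on $p(W\cap W^*)$.
\end{proof}

\subsection{Vertex splitting}

We call an edge $xy$ of a $\Z_2$-symmetric graph $G$ {\em contractible} if $xy^*\notin E(G)$. Equivalently, no edge joins $\{x,y\}$ to $\{x^*,y^*\}$. Its {\em contraction map} $\pi$ sends $y$ to $x$, sends $y^*$ to $x^*$ and fixes all other vertices. Let $\pi(G)$ be the graph on $V(G)\sm\{y,y^*\}$ with edges $\pi(u)\pi(v)$ for $uv\in E(G)\sm\{xy,x^*y^*\}$. Since $\pi$ commutes with $*$ and $xy$ is contractible, $\pi(G)$ is $\Z_2$-symmetric.

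The next proof is Whiteley's limit argument \cite{Whi}, applied at two vertices as in \cite[Theorem 2.10]{CJT}. What matters for us is that it does not need $\pi(G)$ to be $\Gamma$-rigid.

\begin{lemma}\label{lem:split}
Let $xy$ be a contractible edge of a $\Z_2$-symmetric graph $G$. Suppose that $x$ and $y$ have a set $C$ of $d-1$ common neighbours which contains at most one pair $\{w,w^*\}$. Then $m(G)\leq m(\pi(G))$.
\end{lemma}

\begin{proof}
Let $p$ be a generic realisation of $\pi(G)$. The set $C$ avoids $x,y,x^*,y^*$. The $d$ points of $p(C\cup\{x\})$ are affinely independent, because a pair gives two distinct points and each remaining point is generic relative to the others. So we can choose a vector $a$ which extends $\{p(x)-p(w):w\in C\}$ to a basis of $\R^d$.

Extend $p$ to a $\Gamma$-symmetric realisation $p_\epsilon$ of $G$ by putting $p_\epsilon(y)=p(x)+\epsilon a$ and $p_\epsilon(y^*)=\gamma p_\epsilon(y)$. In the system (\ref{eq:motion}) for $(G,p_\epsilon)$, replace the equations of $xy$ and $x^*y^*$ by
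\[
a\cdot(\dot p(y)-\dot p(x))=0,\qquad \gamma a\cdot(\dot p(y^*)-\dot p(x^*))=0.
\]
For $\epsilon\neq0$ this does not change the solution space, which therefore has dimension at least $m(G)$. The coefficients are continuous in $\epsilon$ and rank cannot increase in a limit, so the same bound holds at $\epsilon=0$.

Let $\dot p$ be a solution at $\epsilon=0$. Subtracting the equations of $xw$ and $yw$ shows that $\dot p(y)-\dot p(x)$ is orthogonal to $p(x)-p(w)$ for each $w\in C$. It is also orthogonal to $a$, so $\dot p(y)=\dot p(x)$. In the same way, using $C^*$, we get $\dot p(y^*)=\dot p(x^*)$. Hence $\dot p=\dot q\circ\pi$ for a motion $\dot q$ of $(\pi(G),p)$, and the solution space has dimension at most $m(\pi(G))$.
\end{proof}

\section{Gluing and Decomposing Simplicial Circuits}\label{sec:complexes}

We identify a pure simplicial $k$-complex $\cS$ with its set of {\em facets}, which is a finite family of $(k+1)$-sets, and regard it as a chain over $\Z_2$. Thus the sum of two complexes is their symmetric difference. The graph $G(\cS)=(V(\cS),E(\cS))$ consists of the vertices and edges contained in facets. The {\em boundary} $\partial\cS$ is the family of $k$-sets which lie in an odd number of facets. We call $\cS$ a {\em $k$-cycle} if $\partial\cS=0$, and a {\em (simplicial) $k$-circuit} if it is an inclusion-minimal non-empty $k$-cycle. A complex is {\em in} a graph $G$ if its facets are cliques of $G$.

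Every cycle is a disjoint union of circuits. In a cycle, a $k$-subset of one facet always lies in a second facet. A circuit is {\em strongly connected}: any two facets are joined by a sequence of facets in which consecutive terms share $k$ vertices. Indeed, the facets which can be reached in this way from a given one form a cycle.

\begin{lemma}\label{lem:glue}
Let $p$ be a generic realisation of a $\Z_2$-symmetric graph $G$ and let $\dot p$ be a motion of $(G,p)$. Suppose that a $k$-circuit $\cT$ is a sum of $k$-cycles $\cT_1,\dots,\cT_s$ in $G$, and that $\dot p$ is trivial on each $V(\cT_i)$. Then $\dot p$ is trivial on $V(\cT)$.
\end{lemma}

\begin{proof}
Colour each $d$-clique $F$ of $G$ by the unique infinitesimal isometry $\tau$ with $\dot p=\tau\circ p$ on $F$. Each $\cT_i$ is monochromatic. The facets of $\cT$ of any one colour therefore form the sum of the $\cT_i$ of that colour, which is a cycle. Since $\cT$ is a circuit, it is monochromatic.
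\end{proof}

The following dichotomy is all that we need from Fogelsanger's construction. To verify it we use the usual chain homotopy of an edge contraction; compare \cite{GR}.

\begin{lemma}\label{lem:decompose}
Let $G$ be a $\Z_2$-symmetric graph and let $\pi$ be the contraction map of a contractible edge $xy$. Let $\cT$ be a $k$-circuit in $G$ whose vertex set $W$ is not a clique. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item $\cT$ is a sum of $k$-circuits in $G$, each with fewer than $|W|$ vertices.
\item There is a $k$-circuit in $\pi(G)$ with vertex set $\pi(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_\#$ be the chain map induced by $\pi$. It sends a clique $F$ to $\pi(F)$ if $\pi$ is injective on $F$ and to $0$ otherwise, and it commutes with $\partial$. A clique meets at most one of $\{x,y\}$ and $\{x^*,y^*\}$. So if two distinct cliques have the same non-zero image, then they differ by exchanging $x$ with $y$, or $x^*$ with $y^*$. We call such cliques {\em twins}. The union of two twins is a clique.

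Since $\partial\pi_\#\cT=0$, we can partition $\cT$ into sets $\cA_1,\dots,\cA_s$, each of which is a minimal non-empty set with $\partial\pi_\#\cA_i=0$.

Suppose that $V(\cA_i)=W$ for some $i$. If $\cA_i$ contained a facet with image $0$, or two twins, then by minimality it would contain nothing else, and $W$ would be a clique. Hence $\pi_\#$ sends the facets of $\cA_i$ to distinct $d$-cliques of $\pi(G)$. By minimality these form a circuit, and (b) holds.

Now suppose that $V(\cA_i)\neq W$ for all $i$. For a clique $F$ of any size, put $hF=F\cup\pi(F)$ if $\pi(F)\not\subseteq F$ and $hF=0$ otherwise, and extend $h$ linearly. Then
\begin{equation}\label{eq:homotopy}
\partial hF+h\partial F=F+\pi_\#F.
\end{equation}
To check this we may assume by symmetry that $x^*,y^*\notin F$. If $y\notin F$, both sides are $0$. If $x,y\in F$, both sides are $F$. If $y\in F$ and $x\notin F$, then $hF=F\cup\{x\}$, whose boundary consists of $F$, $\pi(F)$ and the terms of $h\partial F$.

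Put $\cU_i=\cA_i+h\partial\cA_i$. Since $\pi_\#\partial\cA_i=0$, applying (\ref{eq:homotopy}) to $\partial\cA_i$ gives $\partial h\partial\cA_i=\partial\cA_i$, so $\cU_i$ is a $k$-cycle. If $R\in\partial\cA_i$ and $hR\neq0$, then $\pi_\#R\neq0$. This term must cancel in $\pi_\#\partial\cA_i$, so $R$ has a twin $R'\in\partial\cA_i$, and $hR=R\cup R'$ is a clique contained in $V(\cA_i)$. Thus $\cU_i$ is a cycle in $G$ with fewer than $|W|$ vertices. Finally, $\sum_i\cU_i=\cT+h\partial\cT=\cT$. Partitioning each $\cU_i$ into circuits gives (a).
\end{proof}

\section{Motions of Simplicial Circuits in a Symmetric Graph}\label{sec:circuits}

The graph of the $d$-dimensional crosspolytope has vertices $x_1,x_1^*,\dots,x_d,x_d^*$ and all edges other than the $x_ix_i^*$. The next lemma is \cite[Lemma 4.2]{CJT}. We prove it from the first-order form of the parallelogram law. This use of affine dependencies is classical in rigidity theory; see for example \cite{BR}.

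\begin{lemma}\label{lem:cross}
If $(k,t)\neq(2,1)$, then the graph of the $d$-dimensional crosspolytope is $\Gamma$-rigid.
\end{lemma}

\begin{proof}
Take the $\Gamma$-symmetric realisation with $p(x_i)=e_i+e_{t+1}$ for $i\leq t$ and $p(x_i)=e_i$ for $i>t$. Its points affinely span $\R^d$. With $I=\{1,\dots,t+1\}$ and $J=\{t+1,\dots,d\}$ we have
\begin{equation}\label{eq:parallel}
p(x_i)-p(x_i^*)=2e_{t+1}\quad(i\in I),\qquad p(x_i)+p(x_i^*)=0\quad(i\in J).
\end{equation}
Let $\dot p$ be a motion. Write $\sigma(u,v)$ for the left side of (\ref{eq:motion}) and put $s_i=\sigma(x_i,x_i^*)$. For real numbers $\lambda_u$ with sum zero, expansion gives
\[
\sum_{\{u,v\}}\lambda_u\lambda_v\,\sigma(u,v)=-\Big(\sum_u\lambda_up(u)\Big)\cdot\Big(\sum_u\lambda_u\dot p(u)\Big).
\]
For distinct $i,j$, apply this on $(x_i,x_i^*,x_j,x_j^*)$, with $\lambda=(1,-1,-1,1)$ if $i,j\in I$ and with $\lambda=(1,1,-1,-1)$ if $i,j\in J$. The right side vanishes by (\ref{eq:parallel}) and $\sigma$ vanishes on edges, so in both cases $s_i+s_j=0$.

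Since $|I|+|J|=k+2$ and $(k,t)\neq(2,1)$, one of $I,J$ has at least three elements, and so $s_i=0$ throughout that set. As $t+1\in I\cap J$, it follows that every $s_i$ is zero. Hence $\dot p$ is a motion of the complete graph, and is trivial by (R2).
\end{proof}

We come to the central result. The circuit in its statement need not be invariant under $*$.

\begin{theorem}\label{thm:body}
Suppose that $(k,t)\neq(2,1)$. Let $p$ be a generic realisation of a $\Z_2$-symmetric graph $G$ and let $\cT$ be a $k$-circuit in $G$. Then every motion of $(G,p)$ is trivial on $V(\cT)$.
\end{theorem}

\begin{proof}
Put $W=V(\cT)$ and $X=W\cap W^*$. We use induction on $|W|$. The result holds when $W$ is a clique, so we assume that it is not. Since motions restrict to subgraphs, we may also assume that $G=G(\cT)\cup G(\cT^*)$. Then every edge of $G$ lies within $W$ or within $W^*$.

Suppose first that no edge of $\cT$ is contractible, and let $\dot p$ be a motion. For each $F\in\cT$, the set $F\cup F^*$ induces the graph of the crosspolytope. By Lemma~\ref{lem:cross}, there is an infinitesimal isometry $\tau_F$ with $\dot p=\tau_F\circ p$ on $F\cup F^*$. If two facets $F,F'$ share a $k$-set $R$, then $\tau_F$ and $\tau_{F'}$ agree on $p(R\cup R^*)$. Since $|R\cup R^*|=2k\geq c$, Lemma~\ref{lem:bodies}(a) gives $\tau_F=\tau_{F'}$. As $\cT$ is strongly connected, $\dot p$ is trivial on $W$.

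We may therefore assume that $\cT$ has a contractible edge $uv$.

\begin{claim}\label{clm:edge}
$\cT$ has a contractible edge $xy$ whose contraction map $\pi$ satisfies $\delta(|\pi(X)|)=\delta(|X|)$.
\end{claim}

\begin{proof}[Proof of claim]
If $|X|\geq2k+2$, then we can take $uv$, because $|\pi(X)|\geq|X|-2\geq c$ and both sides are zero. We can also take any contractible edge of $\cT$ with an end outside $X$, because then $\pi$ is injective on $X$. So suppose that $|X|\leq2k$ and $u\in X$.

Choose a facet $F$ of $\cT$ containing $u$ and $v$, and a second facet $F'$ containing $F\sm\{u\}$. Then $u\notin F'$. Also $u^*\notin F'$, since $v\in F'$ and $u^*v\notin E(G)$. The clique $F'$ has at most one vertex in each of the other pairs in $X$, so $|F'\cap X|\leq k-1$. Hence $F'$ has two vertices $x,y$ outside $X$. We have $x\notin W^*$ and $y^*\notin W$, so $xy^*\notin E(G)$ and $xy$ is as required.
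\end{proof}

Apply Lemma~\ref{lem:decompose} to this edge $xy$. In case (a) the theorem follows from the induction hypothesis and Lemma~\ref{lem:glue}. So suppose that there is a $k$-circuit $\cU$ in $\pi(G)$ with vertex set $U=\pi(W)$. Then $|U|<|W|$, $U\cup U^*=V(\pi(G))$ and $U\cap U^*\supseteq\pi(X)$. By the induction hypothesis for $\cU$ and $\cU^*$, every motion of a generic realisation of $\pi(G)$ is trivial on each of $U$ and $U^*$. Lemma~\ref{lem:bodies} and Claim~\ref{clm:edge} give
\[
m(\pi(G))\leq D+\delta(|U\cap U^*|)\leq D+\delta(|X|).
\]

Since $k\geq2$, there are distinct facets $F_1,F_2\in\cT$ sharing a $k$-set which contains $x$ and $y$. The set $C=(F_1\cup F_2)\sm\{x,y\}$ consists of $d-1$ common neighbours of $x$ and $y$, and contains at most one pair of non-adjacent vertices. So Lemma~\ref{lem:split} applies, and
\[
m(G)\leq m(\pi(G))\leq D+\delta(|X|).
\]
Every map which is trivial on each of $W$ and $W^*$ is a motion of $(G,p)$. By Lemma~\ref{lem:bodies}(b), these maps already form a space of dimension $D+\delta(|X|)$. Hence there are no other motions.
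\end{proof}

\section{$\Z_2$-Symmetric Simplicial Complexes}\label{sec:main}

A {\em $\Z_2$-symmetric} $k$-complex is a $k$-complex $\cS$ with an involution $*$ of $V(\cS)$ such that $\cS^*=\cS$ and no non-empty face is mapped to itself. Its graph is then $\Z_2$-symmetric. It is a {\em $\Z_2$-irreducible $k$-cycle} if it is inclusion-minimal among non-empty $*$-invariant $k$-cycles.

Repeated facets are permitted in \cite{CJT}. However, an irreducible cycle with a repeated facet $F$ must consist of $F,F,F^*,F^*$. Such cycles are called trivial in \cite{CJT} and are excluded from the main theorem there. The following is therefore exactly \cite[Theorem 5.8]{CJT}.

\begin{theorem}[Cruickshank, Jackson and Tanigawa]\label{thm:main}
Let $k\geq2$ and $0\leq t\leq k$ with $(k,t)\neq(2,1)$. Put $\Gamma=\Gamma_{t,k+1}$ and $c=\max\{2(k-t),k+1,2t\}$. For a $\Z_2$-irreducible $k$-cycle $\cS$, the following are equivalent.
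\begin{enumerate}[(i)]
\item $G(\cS)$ is $\Gamma$-rigid in $\R^{k+1}$.
\item Either $\cS$ is a $k$-circuit, or $\cS=\cT\sqcup\cT^*$ for a $k$-circuit $\cT$ with $|V(\cT)\cap V(\cT^*)|\geq c$.
\item $G(\cS)-X$ is connected whenever $X=X^*\subseteq V(\cS)$ and $|X|<c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p$ be a generic realisation of $G=G(\cS)$. Each facet $F$ is disjoint from $F^*$, so a $*$-invariant set which contains a facet has at least $2k+2>c$ vertices.

(ii)$\Rightarrow$(i). In both cases $\cS=\cT\cup\cT^*$ for a circuit $\cT$ with $|V(\cT)\cap V(\cT^*)|\geq c$; in the first we take $\cT=\cS$. By Theorem~\ref{thm:body}, each motion of $(G,p)$ is trivial on $V(\cT)$ and on $V(\cT^*)$. The two infinitesimal isometries coincide by Lemma~\ref{lem:bodies}(a).

(i)$\Rightarrow$(iii). Suppose that $X=X^*$, $|X|<c$ and $G-X$ is disconnected. Let $Y$ be the vertex set of one component. By Lemma~\ref{lem:bodies}(a), some infinitesimal isometry $\tau\neq0$ vanishes on $p(X)$. The map equal to $\tau\circ p$ on $Y$ and to $0$ elsewhere is a motion. It is given by $\tau$ on a facet which meets $Y$ and by $0$ on a facet which meets another component, so it is not trivial.

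(iii)$\Rightarrow$(ii). Suppose that $\cS$ is not a circuit, and choose a circuit $\cT\subsetneq\cS$. By irreducibility $\cT\neq\cT^*$, and the non-empty invariant cycle $\cT+\cT^*$ equals $\cS$. Since $\cT,\cT^*\subseteq\cS$, this means that $\cS=\cT\sqcup\cT^*$. Put $X=V(\cT)\cap V(\cT^*)$. If $|X|<c$, then $X$ contains no facet, so $V(\cT)\sm X$ and $V(\cT^*)\sm X$ are non-empty. They partition $V(G)\sm X$ and no edge joins them, contrary to (iii).
\end{proof}

A {\em $k$-pseudomanifold} is a strongly connected $k$-complex in which each $k$-subset of a facet lies in exactly two facets. It is a circuit, since a subcycle containing one facet must contain all neighbouring facets. So we recover \cite[Theorem 5.11]{CJT}.

\begin{corollary}\label{cor:circuit}
Let $k\geq2$ and let $\Gamma$ be a point group of $\R^{k+1}$ of order two, other than a half-turn group of $\R^3$. Then the graph of every $\Z_2$-symmetric $k$-circuit, and in particular of every $\Z_2$-symmetric $k$-pseudomanifold, is $\Gamma$-rigid. \qed
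\end{corollary}

\section{The Lower Bound Theorem}\label{sec:lbt}

The lower bounds of \cite[Section 6]{CJT} follow by a known count, for which see \cite{SWZ} and \cite[Lemma 2.1]{CJT}. We include it for completeness.

\begin{theorem}\label{thm:lbt}
Let $\cS$ be a $\Z_2$-irreducible $k$-cycle with $k\geq2$. Suppose that $\cS$ is a $k$-circuit, or that $G(\cS)-X$ is connected for every $*$-invariant set $X$ of fewer than $2k$ vertices. Then $g_2(\cS)\geq\binom{k+1}{2}-(k+1)$.
\end{theorem}

\begin{proof}
Write $G(\cS)=(V,E)$. Theorem~\ref{thm:main} with $t=0$ gives an infinitesimally rigid realisation with $p(v^*)=-p(v)$ for all $v$. The maps $\dot p$ with $\dot p(v^*)=\dot p(v)$ for all $v$ form a space of dimension $d|V|/2$. On this space the equations (\ref{eq:motion}) of the distinct edges $e$ and $e^*$ differ only in sign, so it contains a space of motions of dimension at least $(d|V|-|E|)/2$. Each of these motions has the form $\dot p(v)=Sp(v)+b$, and $\dot p(v^*)=\dot p(v)$ forces $Sp(v)=0$. They are therefore constant, and $(d|V|-|E|)/2\leq d$. Hence $g_2(\cS)\geq D-2d=\binom d2-d$.
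\end{proof}

\section{Closing Remarks}\label{sec:closing}

\subsection{Comparison with the original proof}

The argument in \cite{CJT} uses two decomposition lemmas, with six and seven conclusions, and two inductions on circuits. Here these are replaced by Lemma~\ref{lem:decompose} and Theorem~\ref{thm:body}.

Because we bound the dimension of the space of motions, we never have to show that $G(\cT)$ is rigid on its own. This removes the frameworks with partial symmetry, together with their splitting lemma, base case and rigidity theorem \cite[Lemmas 2.8 and 4.4, Theorem 4.5]{CJT}. That theorem is of independent interest, and we do not reprove it. Because the induction hypothesis applies to all circuits, we need no information on the symmetry or the separators of the pieces, which removes \cite[Lemmas 5.2, 5.3 and 5.6]{CJT}. Lemma~\ref{lem:glue} makes it unnecessary to order the pieces or to show that they cover the edges. Lemma~\ref{lem:cross} replaces two rank computations in $\R^3$ and an induction by coning.

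\subsection{The half-turn group}

The hypothesis $(k,t)\neq(2,1)$ enters only through the last paragraph of the proof of Lemma~\ref{lem:cross}. For the half-turn we have $|I|=|J|=2$, and the relations $s_1+s_2=s_2+s_3=0$ have a non-zero solution. The hypothesis cannot be dropped, since Bricard's octahedra with half-turn symmetry are flexible; see \cite[Example 2]{CJT}.

\end{document}
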